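\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\dfr}{\mathit{dfr}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\qto}[1]{\overset{#1}{\rightsquigarrow}}

\title{Deferral Tracking and the Cost of B\"uchi Disambiguation}
\author{Claude}
\date{Autonomous unpublished manuscript}

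\begin{document}
\maketitle

\begin{abstract}
  We show that making an $n$-state B\"uchi automaton unambiguous requires
  $n^{n/3-o(n)}$ states in the worst case, already over five letters. The
  cost of disambiguation, previously known to lie between $2^{\Omega(n)}$
  and $2^{\lO(n\log n)}$, is therefore $2^{\Theta(n\log n)}$. The order of
  growth stays the same if any fixed number of accepting runs per word is
  allowed. The proof follows the set of all states that defer acceptance
  along a family of nested words. For alternating weak automata, in
  contrast, tracking sets of deferrals yields unambiguous automata with at
  most $2\cdot 4^n$ states.
\end{abstract}

\section{Introduction}

B\"uchi automata~\cite{Buchi62} are the standard operational model for
linear-time specifications. An automaton is \emph{unambiguous} if no word
has more than one accepting run. Unlike deterministic B\"uchi automata,
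unambiguous ones recognize all $\omega$-regular languages~\cite{Arnold83},
and Markov chains can still be model checked against them in polynomial
time~\cite{BaierEA23}. It is thus of interest how many states are needed
to \emph{disambiguate} an automaton with $n$ states. Over finite words, the
answer is $2^n-1$~\cite{Leung98}. Over infinite words, the best upper bound
is $\lO(n\,(0.76n)^n)$~\cite{KarmarkarEA13}, while the known lower bounds
are of the form $2^{\Omega(n)}$. To our knowledge, it has remained open
whether $2^{\lO(n)}$ states suffice. They do suffice if up to $n$ accepting
runs per word are tolerated~\cite{LoedingPirogov18}.

The technique of \emph{focusing}, in the form used by Hausmann, Schr\"oder,
and Egger for the alternation-free $\mu$-calculus~\cite{HausmannEA16},
deals with obligations that may be postponed, but not forever. Such
obligations are called \emph{deferrals}. One tracks a whole set of them,
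the \emph{focus}, until they are finished, and then \emph{refocuses}. No
order among the deferrals is stored, and this is why the method achieves
bounds of the form $2^{\lO(n)}$.

The contribution of this paper is to determine the cost of disambiguation
up to a constant factor in the exponent. We exhibit $n$-state automata over
five letters such that every equivalent automaton with at most $k$
accepting runs per word has at least
\[
  2^{-n}\cdot n^{(1-o(1))\,n/(3k)}
\]
states (Theorem~\ref{thm:main}). For the proof, we apply bookkeeping that resembles
focusing to the unknown target automaton. By deferrals we now mean the states
that can read a given word in a loop without making progress towards
acceptance. We construct chains of words along which this set shrinks, and
further words that refocus, i.e.\ restore it. Nesting the chains produces
test words, which we call \emph{probes}. A state of a small automaton
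defers on most probes, and this allows us to combine accepting runs on
different probes into different accepting runs on one word.

We also show that the logarithmic factor disappears in the alternation-free
case. Here, focusing itself can be made unambiguous, and translates
alternating weak automata with $n$ states into unambiguous B\"uchi automata
with at most $2\cdot4^n$ states (Theorem~\ref{thm:weak}). Complete proofs
are in the appendix.

\subparagraph*{Related Work}
Disambiguation constructions with $2^{\lO(n\log n)}$ states have been given
by Carton and Michel~\cite{CartonMichel03}, by K\"ahler and
Wilke~\cite{KaehlerWilke08}, and by Karmarkar, Joglekar, and
Chakraborty~\cite{KarmarkarEA13}. The last of these papers also has the
lower bound closest to ours, $\Omega((n-1)!)$ for \emph{strongly}
unambiguous automata. In such an automaton, the accepting run must remain
unique when every state is made initial, so that bound does not cover
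unambiguous automata in general. L\"oding and
Pirogov~\cite{LoedingPirogov18} obtain ambiguity at most~$n$ with $3^n$
states. Our result shows that ambiguity $o(\log n)$ cannot be obtained with
$2^{\lO(n)}$ states.

Lower bounds of the form $2^{\Omega(n\log n)}$ are classical for
complementation~\cite{Michel88,Yan08}. They are derived from runs on words
outside the given language, on which an unambiguous automaton need not have
any run. The rank method used over finite words~\cite{Leung98} does not
apply directly either, since the matrix that records acceptance of
prefix--suffix pairs has at most $2^n$ distinct rows.

Three of our ingredients are classical. Lemma~\ref{lem:unique} is the usual
obstruction to bounded ambiguity~\cite{WeberSeidl91,LoedingPirogov18}.
Lemma~\ref{lem:idem} belongs to the theory of unambiguous monoids of
relations~\cite{BerstelEA10}, and Lemma~\ref{lem:refocus} picks an
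idempotent in a minimal ideal. Finally, the selection of probes in
Theorem~\ref{thm:registers} is a greedy argument in the style of Tur\'an's
theorem; similar averaging over pairwise conflicts appears in Yannakakis'
work on unambiguous communication~\cite{Yannakakis91}. The nested probes
and the counting lemma (Lemma~\ref{lem:counting}) appear to be new.

Focusing originates in the breakpoint construction of Miyano and
Hayashi~\cite{MiyanoHayashi84} and the focus games of Lange and
Stirling~\cite{LangeStirling01}. Direct translations of alternating weak
automata into unambiguous ones are due to Preugschat and
Wilke~\cite{PreugschatWilke17}, who obtain backward deterministic automata,
and to Li, Schewe, and Vardi~\cite{LiEA23}. The bound of the latter,
roughly $(0.53n)^n$, is the best that we are aware of. As in their
construction, we guess the exact set of states that accept the rest of the
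input. Where they verify the guess using preorders on states, we use two
foci.

\section{Preliminaries: B\"uchi Automata and Ambiguity}\label{sec:prelim}

A \emph{B\"uchi automaton} $\B=(Q,I,\Delta,F)$ over an alphabet $\Sigma$
has a finite set $Q$ of states, initial states $I\subseteq Q$, transitions
$\Delta\subseteq Q\times\Sigma\times Q$, and accepting transitions
$F\subseteq\Delta$. A \emph{run} is an infinite path starting in~$I$; it is
\emph{accepting} if it uses $F$ infinitely often. The automaton is
\emph{$k$-ambiguous} if every word has at most $k$ accepting runs, and
\emph{unambiguous} if it is $1$-ambiguous. It is \emph{trim} if each state
lies on some accepting run. Deleting the other states changes neither the
language nor the ambiguity. The automata constructed in
Theorems~\ref{thm:main} and~\ref{thm:weak} have \emph{accepting states},
i.e.\ $F$ consists of the transitions leaving a given set of states. Our
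lower bounds hold for arbitrary~$F$. Logarithms are to base~$2$.

A \emph{loop} at $q$ is a finite path from $q$ to $q$. A finite path is
\emph{marked} if it uses~$F$. It is \emph{quiet} if it is not marked and
each of its transitions lies on a cycle of~$\B$. In particular, a loop is
quiet iff it is not marked. We write $p\qto{u}q$ if there is a quiet path
from $p$ to $q$ with label $u\in\Sigma^*$.

\begin{definition}[Focus of a word]
  A state $q$ \emph{defers on} $u\in\Sigma^*$ if $q\qto{u}q$. The
  \emph{focus} $d(u)$ of $u$ is the set of all states that defer on~$u$.
  In particular, $d(\epsilon)=Q$ for the empty word~$\epsilon$.
\end{definition}

We write $u\equiv v$ if $u$ and $v$ connect the same pairs of states by
paths, the same pairs by marked paths, and the same pairs by quiet paths.
This is a congruence of finite index on $\Sigma^*$. A word $e$ is
\emph{idempotent} if $ee\equiv e$. Every word $u$ has an idempotent power
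$u^i$ with $i\ge1$.

\begin{lemma}[Uniqueness]\label{lem:unique}
  Let $\B$ be trim and $k$-ambiguous for some $k$. Then no state has two
  distinct loops with the same label, and a quiet path is determined by its
  label and its two ends.
\end{lemma}

\begin{lemma}[Idempotents]\label{lem:idem}
  Let $\B$ be trim and $k$-ambiguous for some $k$, and let $e$ be
  idempotent.
  \begin{enumerate}
  \item\label{it:sep} If $p,q\in d(e)$ and $p\qto{e}q$, then $p=q$.
  \item\label{it:mid} If $p\qto{e}q\qto{e}p'$, then $q\in d(e)$.
  \item\label{it:shrink} If $u\equiv eu\equiv ue$, then
    $d(u)\subseteq d(e)$.
  \end{enumerate}
\end{lemma}

\section{The Witness Automata and Their Probes}\label{sec:witness}

Our languages describe programs that operate on registers. We fix numbers
$r\ge1$ and $K\ge2$.

\begin{definition}[Register language]
  There are $r$ registers with values in $\{0,\dots,K\}$, all
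  initially~$0$. For $1\le j\le r$, we have the following letters.
  \begin{itemize}
  \item $\up_{j,a}$, for $1\le a\le K$, replaces the value $c$ of
    register~$j$ with $\max(c,a)$.
  \item $\test_{j,b}$, for $0\le b<K$, \emph{fails} if the value of
    register~$j$ exceeds~$b$. Whether or not it fails, it then resets
    register~$j$ to~$0$.
  \end{itemize}
  The language $L_{r,K}$ consists of the infinite words in which infinitely
  many tests fail.

  A finite word is \emph{$j$-clean} if it mentions only the registers
  $1,\dots,j$ and, when executed from the initial values, has no failing
  test and leaves all registers at~$0$. A finite word is \emph{faulty} if
  it has a factor $\up_{j,a}\,v\,\test_{j,b}$ where $a>b$ and $v$ does not
  test register~$j$.
\end{definition}

The $j$-clean words are closed under concatenation, and $\epsilon$ is the
only $0$-clean word.

\begin{lemma}\label{lem:lang}
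  An infinite word is in $L_{r,K}$ iff it has infinitely many pairwise
  disjoint faulty factors. If $z$ is non-empty and $r$-clean, then
  $vz^\omega\notin L_{r,K}$ for all finite words~$v$.
\end{lemma}

\begin{example}\label{ex:split}
  For $1\le k\le r$, divide the registers into $k$ groups of size at most
  $\lceil r/k\rceil$. For each group, take the deterministic automaton that
  stores the registers of the group, with failing tests of these registers
  as accepting transitions. The disjoint union $\N_k$ of these automata is
  $k$-ambiguous, recognizes $L_{r,K}$, and has at most
  $k(K+1)^{\lceil r/k\rceil}$ states.
\end{example}

With unrestricted ambiguity, the number of states can be made linear in
$r+K$. The automaton does not remember which value it has put into a
register. It only arranges that failing tests are its one way of moving
down a scale on which it must move up infinitely often.

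\begin{definition}[Witness automata]
  For $n\ge5$, the automaton $\A_n$ has the states $1,\dots,n-1$, called
  \emph{slots}, and a state~$f$. Slot~$1$ is initial, and $f$ is the only
  accepting state. There are five letters, with exactly the following
  transitions.
  \begin{itemize}
  \item $\mathsf{rot}$ permutes the slots by the cycle $(1\;2\cdots n-1)$,
    and $\mathsf{swap}$ permutes them by the transposition $(1\;2)$.
  \item $\mathsf{del}$ has a self-loop at every slot except~$1$.
  \item $\mathsf{cp}$ has a self-loop at every slot, and the transition
    $1\to2$.
  \item $\mathsf{go}$ has a self-loop at every slot, and the transitions
    $1\to f$ and $f\to2$.
  \end{itemize}
\end{definition}

\begin{lemma}[Encoding]\label{lem:encoding}
  Let $n=r+K+2$. If $\A_n$ is equivalent to a $k$-ambiguous automaton with
  $m$ states, then $L_{r,K}$ is recognized by a $k$-ambiguous automaton
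  with $m$ states.
\end{lemma}

From here up to Theorem~\ref{thm:registers}, we fix a trim $k$-ambiguous
automaton $\B$ with $m$ states that recognizes $L_{r,K}$. Foci and the
congruence $\equiv$ refer to~$\B$. We first find words after which the
effect of any clean word can be undone.

\begin{lemma}[Refocusing]\label{lem:refocus}
  For $1\le j\le r$, there is a non-empty idempotent $j$-clean word $z_j$
  with the following property: for every $j$-clean word $g$, there is a
  $j$-clean word $u$ such that $z_j\,g\,u\equiv z_j$.
\end{lemma}

We fix such words and put $z_0=\epsilon$ and $z=z_r$.

\begin{definition}[Chains]\label{def:chains}
  Let $1\le j\le r$. We put $e_{j,0}=z_{j-1}$, and for $1\le a\le K$ we let
  $e_{j,a}$ be an idempotent power of
  \[
    e_{j,a-1}\;\up_{j,a}\;e_{j,a-1}.
  \]
  Thus $e_{j,a}$ is made up of copies of $z_{j-1}$ and letters $\up_{j,b}$
  with $b\le a$. For $0\le a<K$, the word $e_{j,a}\test_{j,a}$ is therefore
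  $j$-clean, and we choose a $j$-clean word $u_{j,a}$ such that
  $z_j\,e_{j,a}\test_{j,a}\,u_{j,a}\equiv z_j$. We put
  \[
    \lambda_{j,a}=z_j\,e_{j,a}
    \qquad\text{and}\qquad
    \rho_{j,a}=e_{j,a}\,\test_{j,a}\,u_{j,a}\,z_j .
  \]
\end{definition}

Since $e_{j,a}$ begins and ends with the idempotent word $e_{j,a-1}$,
Lemma~\ref{lem:idem}.\ref{it:shrink} shows that the focus shrinks along
each chain:
\begin{equation}\label{eq:chain}
  d(z_{j-1})=d(e_{j,0})\supseteq d(e_{j,1})\supseteq\dots\supseteq
  d(e_{j,K}).
\end{equation}
The word $\lambda_{j,a}$ enters the $j$-th chain at position~$a$, and
$\rho_{j,a}$ refocuses: as $e_{j,a}$ and $z_j$ are idempotent,
\begin{equation}\label{eq:return}
  \lambda_{j,a}\,\rho_{j,a}\equiv z_j .
\end{equation}

\begin{definition}[Probes]
  For $\mathbf a=(a_1,\dots,a_r)\in\{0,\dots,K-1\}^r$ and $1\le j\le r$,
  the \emph{probe} $x_{\mathbf a,j}$ is the word
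  \[
    \lambda_{r,a_r}\cdots\lambda_{j+1,a_{j+1}}\lambda_{j,a_j}\;\;
    e_{j,a_j+1}\;\;
    \rho_{j,a_j}\rho_{j+1,a_{j+1}}\cdots\rho_{r,a_r}.
  \]
  We distinguish probes by their indices $(\mathbf a,j)$, so there are
  exactly $N=rK^r$ probes.
\end{definition}

That is, a probe enters the chains $r,\dots,j$ in turn, goes one step too
far in the $j$-th chain, and then returns as if it had not done so. Every
probe begins and ends with~$z$. Every probe is faulty, because its factor
$e_{j,a_j+1}\,e_{j,a_j}\,\test_{j,a_j}$ contains $\up_{j,a_j+1}$ and tests
register~$j$ only in the last letter.

\begin{example}\label{ex:probes}
  Take the automaton $\N_k$ from Example~\ref{ex:split}, and let $p$ be the
  initial state of one of its components. Then $p\in d(z)$. Executed from
  the initial values, the probe $x_{\mathbf a,j}$ has exactly one failing
  test, on register~$j$, and leaves all registers at~$0$. So $p$ defers on
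  $x_{\mathbf a,j}$ unless its component stores register~$j$. Noticing a
  fraction $\delta$ of the probes thus costs $(K+1)^{\delta r}$ states. We
  show next that no automaton does much better.
\end{example}

\section{Counting, Ambiguity and Complexity}\label{sec:lower}

\subparagraph*{Counting}
We follow a state from the outermost focus $d(z)$ through all the chains.

\begin{definition}[Deferral tracking]\label{def:tracking}
  Let $p\in d(z_j)$ and $0\le a<K$. By~\eqref{eq:return} and
  Lemma~\ref{lem:unique}, there is exactly one quiet loop at $p$ with label
  $\lambda_{j,a}\rho_{j,a}$. We denote by $\tau_{j,a}(p)$ the state that
  this loop reaches after $\lambda_{j,a}$.
\end{definition}

\begin{lemma}\label{lem:tracking}
  The map $\tau_{j,a}$ is an injection from $d(z_j)$ into $d(e_{j,a})$.
\end{lemma}

By~\eqref{eq:chain}, these maps can be composed for $j=r,\dots,1$. We put
\[
  \delta=\frac{r+\log m}{r\log K}.
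\]

\begin{lemma}[Counting]\label{lem:counting}
  Each state in $d(z)$ defers on all but at most $\delta N$ probes.
\end{lemma}

\begin{proof}[Proof sketch]
  Track the state along~$\mathbf a$. If it does not defer on
  $x_{\mathbf a,j}$, then its image in the $j$-th chain drops out of the
  focus exactly after position~$a_j$, and hence determines~$a_j$. Since
  tracking is injective, all such components of $\mathbf a$ can be
  recovered from the remaining ones and the final image. There are only $m$
  final images, so on average there are few such components.
\end{proof}

\subparagraph*{Ambiguity}
Probes are faulty, so repeating a probe forever yields an accepted word. We
extract two states from an accepting run.

\begin{lemma}[Owners]\label{lem:owners}
  For every probe $x$, there are states $s(x),o(x)\in d(z)$, the
  \emph{source} and the \emph{owner} of~$x$, and numbers
  $\alpha(x),\beta(x)\ge1$ such that
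  \begin{enumerate}
  \item a path with label $z$ leads from an initial state to $s(x)$;
  \item a path with label $x^{\alpha(x)}$ leads from $s(x)$ to $o(x)$;
  \item $o(x)$ has a marked loop with label $x^{\beta(x)}$, and does not
    defer on~$x$.
  \end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:registers}
  Every $k$-ambiguous B\"uchi automaton for $L_{r,K}$ has at least
  $2^{-r}K^{r/(3k)}$ states.
\end{theorem}

\begin{proof}[Proof sketch]
  Otherwise, $3k\delta<1$. The counting lemma then lets us choose $k+1$
  probes such that each owner defers on all the other chosen probes, and
  each source defers on the probes chosen after its own. The condition on
  sources provides one word that leads to all $k+1$ owners. The condition
  on owners provides one continuation that is accepted from each of them.
\end{proof}

By Example~\ref{ex:split}, the exponent of $K$ is optimal up to a constant
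factor for $k\le r$.

\subparagraph*{Complexity}
Taking $K=\lfloor n/\log n\rfloor$, we obtain our main result.

\begin{theorem}[Cost of disambiguation]\label{thm:main}
  Every $k$-ambiguous B\"uchi automaton equivalent to the $n$-state
  automaton $\A_n$ has at least
  \[
    2^{-n}\cdot n^{(1-o(1))\,n/(3k)}
  \]
  states, where the term $o(1)$ does not depend on~$k$. In particular,
  every unambiguous B\"uchi automaton equivalent to $\A_n$ has at least
  $n^{n/3-o(n)}$ states.
\end{theorem}

Every $n$-state B\"uchi automaton is equivalent to an unambiguous one with
$2^{\lO(n\log n)}$ states~\cite{KaehlerWilke08,KarmarkarEA13}. We conclude:

\begin{corollary}\label{cor:tight}
  For each fixed $k\ge1$, translating $n$-state B\"uchi automata into
  $k$-ambiguous ones takes $2^{\Theta(n\log n)}$ states in the worst case.
  No translation with $2^{\lO(n)}$ states achieves ambiguity $o(\log n)$.
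\end{corollary}

Passing to parity acceptance, with priorities on states, does not help.

\begin{corollary}\label{cor:parity}
  For each fixed $k\ge1$, every $k$-ambiguous parity automaton equivalent
  to $\A_n$ has $2^{\Omega(n\log n)}$ states.
\end{corollary}

\section{The Alternation-Free Case}\label{sec:weak}

Over words, alternation-free fixpoint formulas correspond to
\emph{alternating weak automata}. Such an automaton $\W$ has a finite set
$V$ of states, an initial state $q_0$, and a positive Boolean formula
$\phi(q,a)$ over $V$ for each state $q$ and letter~$a$. The set $V$ is
partitioned into linearly ordered \emph{levels}, each of type $\mu$
(rejecting) or $\nu$ (accepting). The formula $\phi(q,a)$ mentions only
states from the level $C(q)$ of $q$ and from lower levels. For
$S\subseteq V$, we put
\[
  \pre_a(S)=\{q\in V\mid S\models\phi(q,a)\}.
\]
A sequence $(S_i)_{i\ge0}$ of subsets of $V$ is \emph{consistent} with a
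word $w=w_0w_1\cdots$ if $S_i=\pre_{w_i}(S_{i+1})$ for all~$i$. The
\emph{true sequence} of $w$ is the consistent sequence obtained by solving
these equations level by level from the bottom, taking the least solution
on $\mu$-levels and the greatest solution on $\nu$-levels. The word is
accepted if $q_0$ belongs to the first set of its true sequence. This is
the standard fixpoint formulation of acceptance.

\begin{definition}[Deferrals]
  The set $\dfr(S)$ of \emph{deferrals} of $S\subseteq V$ consists of the
  states on $\mu$-levels that are in $S$ and the states on $\nu$-levels
  that are not in~$S$. For $D\subseteq\dfr(S)$, we let $\tr_a(S,D)$ be the
  set of all $q\in\dfr(\pre_a(S))$ such that $\phi(q,a)$ has different
  truth values under $S$ and under the symmetric difference
  $S\mathbin{\triangle}(D\cap C(q))$.
\end{definition}

So $\tr_a(S,D)$ contains the deferrals that depend on the deferrals in~$D$
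one step later. It is monotone in~$D$, and $\tr_a(S,\emptyset)=\emptyset$.
Given a consistent sequence and positions $i\le t$, we define the set
$U_i^t$ of deferrals at $i$ that are \emph{unfinished} at $t$ by
\[
  U_t^t=\dfr(S_t),\qquad U_i^t=\tr_{w_i}(S_{i+1},U_{i+1}^t)\quad(i<t).
\]
By monotonicity, $U_i^{t+1}\subseteq U_i^t$.

\begin{lemma}[Truth]\label{lem:truth}
  A consistent sequence is the true sequence iff for every $i$ there is
  $t\ge i$ such that $U_i^t=\emptyset$.
\end{lemma}

One focus suffices to check this condition. To make the run unique, we
refocus at the \emph{first} position at which all tracked deferrals are
finished. A second focus certifies that the preceding position would have
been too early.

\begin{definition}[Focusing automaton]\label{def:focusing}
  The states of the B\"uchi automaton $\B_\W$ are the tuples $(S,D,E,b)$
  with $S\subseteq V$, $D\subseteq E\subseteq\dfr(S)$, and $b\in\{0,1\}$.
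  Such a state is \emph{fresh} if $D=\emptyset$ and, in addition,
  $E\ne\emptyset$ or $b=1$. It is initial if it is fresh and $q_0\in S$,
  and accepting if $b=1$. There is an $a$-transition from $(S,D,E,b)$ to
  $(S',D',E',b')$ if $S=\pre_a(S')$ and one of the following holds:
  \begin{itemize}
  \item (Tracking) $b=0$, $D=\tr_a(S',D')$, and $E=\tr_a(S',E')$;
  \item (Refocusing) $b=1$, $D=\tr_a(S',\dfr(S'))$, $E=\dfr(S)$, and
    $(S',D',E',b')$ is fresh.
  \end{itemize}
\end{definition}

\begin{theorem}\label{thm:weak}
  For every alternating weak automaton $\W$ with $n$ states, $\B_\W$ is an
  equivalent unambiguous B\"uchi automaton with at most $2\cdot4^n$ states.
\end{theorem}

\section{Conclusion}

Disambiguating B\"uchi automata costs $2^{\Theta(n\log n)}$ states, the
same order of growth as complementing them, and any fixed degree of
ambiguity is equally expensive in this sense. Alternating weak automata can
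be disambiguated with $2^{\lO(n)}$ states. Two quantitative questions
remain. The constant $c$ in the cost $n^{cn}$ of disambiguation lies
between $1/3$ and~$1$, and we have not determined it. The least degree of
ambiguity attainable with $2^{\lO(n)}$ states lies between $\Omega(\log n)$
and~$n$.

\appendix

\section{Omitted Proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
  Suppose that $q$ has two distinct loops with label~$u$. As $\B$ is trim,
  some word $v$ leads from an initial state to~$q$, and some infinite word
  $w$ is accepted from~$q$. Then $vu^iw$ has at least $2^i$ accepting runs,
  which is more than $k$ for large~$i$.

  Now suppose that two distinct quiet paths from $p$ to $q$ have the same
  label. Each of their transitions lies on a cycle, so there is a path from
  $q$ back to~$p$. Appending it yields two distinct loops at $p$ with the
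  same label, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:idem}]
  \ref{it:sep}.~We have quiet paths $p\qto{e}p\qto{e}q$ and
  $p\qto{e}q\qto{e}q$. They coincide by Lemma~\ref{lem:unique}, so $p=q$.

  \ref{it:mid}.~Let $m$ be the number of states. Since $ee\equiv e^{m+2}$,
  there is a quiet path from $p$ to $p'$ with label $e^{m+2}$. Among the
  $m+1$ states that it visits between consecutive copies of~$e$, some state
  $q'$ occurs twice. By idempotence, $p\qto{e}q'\qto{e}q'\qto{e}p'$. Thus
  $q'\in d(e)$, and $p\qto{e}q'\qto{e}p'$ is a quiet path with label $ee$.
  Lemma~\ref{lem:unique} gives $q=q'$.

  \ref{it:shrink}.~Let $q\in d(u)$. From $q\qto{ue}q$ we obtain a state $p$
  with $p\qto{e}q$, and from $q\qto{eu}q$ a state $p'$ with $q\qto{e}p'$.
  So $q\in d(e)$ by the previous claim.
\end{proof}

\subsection{Proofs for Section~\ref{sec:witness}}

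\begin{proof}[Proof of Lemma~\ref{lem:lang}]
  A faulty factor contains a failing test, whatever the register values at
  its start. Conversely, if $\test_{j,b}$ fails, then some $\up_{j,a}$ with
  $a>b$ has occurred since the previous test of register~$j$, or since the
  start if there is no such test. If infinitely many tests fail, then
  infinitely many of them concern the same register, and the corresponding
  faulty factors are pairwise disjoint.

  No test fails in $z^\omega$, since $z$ is $r$-clean. Now consider the
  suffix $z^\omega$ of $vz^\omega$. After the first test of register~$j$ in
  this suffix, the register has the same values as in the execution of
  $z^\omega$ alone. So at most $r$ tests fail in the suffix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:encoding}]
  The letters $\mathsf{rot}$ and $\mathsf{swap}$ generate all permutations
  of the slots. Given slots $p\ne q$, choose non-empty words $u,u'$ over
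  these two letters such that $u$ moves $p$ to $1$ and $q$ to~$2$, and $u'$
  induces the inverse permutation. Put
  \[
    \mathit{copy}(p,q)=u\,\mathsf{cp}\,u',\qquad
    \mathit{drop}(p)=u\,\mathsf{del}\,u',\qquad
    \mathit{climb}(p,q)=u\,\mathsf{go}\,\mathsf{go}\,u',
  \]
  with an arbitrary choice of $q$ for $\mathit{drop}(p)$. A path that
  carries one of these labels starts and ends in a slot. The word
  $\mathit{drop}(p)$ leads from each slot other than $p$ to itself. The
  words $\mathit{copy}(p,q)$ and $\mathit{climb}(p,q)$ lead from each slot
  to itself, and from $p$ to~$q$. There are no other paths with these
  labels, and only the path from $p$ to $q$ on $\mathit{climb}(p,q)$
  visits~$f$.

  Name the slots $T_0,\dots,T_K,R_1,\dots,R_r$, with $T_0$ initial. Let
  $c=\mathit{climb}(T_0,T_1)\cdots\mathit{climb}(T_{K-1},T_K)$, and define
  a morphism $h$ by
  \[
    h(\up_{j,a})=\mathit{copy}(T_a,R_j)\;c,\qquad
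    h(\test_{j,b})=\mathit{copy}(R_j,T_b)\;\mathit{drop}(R_j)\;c .
  \]
  We claim that $\A_n$ accepts $h(w)$ iff $w\in L_{r,K}$.

  Let $w\in L_{r,K}$. By Lemma~\ref{lem:lang}, there are $j$ and $a>b$ such
  that $w$ has infinitely many disjoint factors $\up_{j,a}\,v\,\test_{j,b}$
  in which $v$ does not test register~$j$. The automaton climbs to $T_a$ on
  the image of the first letter of $w$, and waits there. On the image of
  each later such factor, it moves from $T_a$ to $R_j$, stays there during
  $h(v)$, moves to $T_b$, and climbs back to~$T_a$. It visits $f$ each
  time, because $b<a$.

  Let $w\notin L_{r,K}$, and consider a run on $h(w)$. After the image of a
  prefix of~$w$, define the \emph{height} of the run to be $a$ if the run
  is in $T_a$, and to be the current value of register~$j$ if the run is
  in~$R_j$. A move from $T_a$ to $R_j$ happens on $\up_{j,a}$, which leaves
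  a value of at least $a$ in the register. While the run stays in $R_j$,
  the register is not reset. A move from $R_j$ to $T_b$ happens on
  $\test_{j,b}$, and the value is then at most $b$ unless the test fails.
  Hence, once all failing tests have passed, no letter of $w$ decreases the
  height, and a letter on whose image $f$ is visited increases it. So $f$
  is visited only finitely often. This proves the claim.

  Finally, let $\B'$ be $k$-ambiguous and equivalent to $\A_n$. Define $\B$
  on the same states and initial states as follows. There is a transition
  $(p,\sigma,q)$ if $\B'$ has a path from $p$ to $q$ with label
  $h(\sigma)$, and it is accepting if some such path is marked. Every
  accepting run of $\B'$ on $h(w)$ induces an accepting run of $\B$ on~$w$,
  and every accepting run of $\B$ on $w$ is induced in this way. So $\B$
  recognizes $L_{r,K}$ and is $k$-ambiguous.
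\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refocus}]
  For a $j$-clean word $v$, let $X(v)$ be the finite set of
  $\equiv$-classes of the words $vu$ where $u$ is $j$-clean. Choose $v$
  such that $|X(v)|$ is minimal. For each $j$-clean word $v'$ we have
  $X(vv')\subseteq X(v)$, and hence $X(vv')=X(v)$. Let $z_j$ be an
  idempotent power of the non-empty $j$-clean word $v\,\test_{j,0}$. If $g$
  is $j$-clean, then $X(z_jg)=X(v)=X(z_j)$, and this set contains the class
  of~$z_j$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:tracking}]
  The word $\lambda_{j,a}$ ends with $e_{j,a}$, and $\rho_{j,a}$ begins
  with $e_{j,a}$. So $\tau_{j,a}(p)\in d(e_{j,a})$ by
  Lemma~\ref{lem:idem}.\ref{it:mid}. Suppose that
  $\tau_{j,a}(p)=\tau_{j,a}(p')$. The first part of the loop at $p$ and the
  second part of the loop at $p'$ then form a quiet path from $p$ to $p'$
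  with label $\lambda_{j,a}\rho_{j,a}$. By~\eqref{eq:return}, we have
  $p\qto{z_j}p'$, so $p=p'$ by Lemma~\ref{lem:idem}.\ref{it:sep}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
  Fix $p\in d(z)$. For $\mathbf a\in\{0,\dots,K-1\}^r$, define states
  \[
    p_r=p,\qquad p_{j-1}=\tau_{j,a_j}(p_j)\quad(j=r,\dots,1).
  \]
  They are well defined, as $p_{j-1}\in d(e_{j,a_j})\subseteq d(z_{j-1})$
  by Lemma~\ref{lem:tracking} and~\eqref{eq:chain}. Put
  \[
    J(\mathbf a)=\{j\in\{1,\dots,r\}\mid p_{j-1}\notin d(e_{j,a_j+1})\}.
  \]
  By Definition~\ref{def:tracking}, there are, for all~$i$, quiet paths
  from $p_i$ to $p_{i-1}$ with label $\lambda_{i,a_i}$ and from $p_{i-1}$
  to $p_i$ with label $\rho_{i,a_i}$. If $j\notin J(\mathbf a)$, we can
  follow the former from $p$ to $p_{j-1}$, take a quiet loop with label
  $e_{j,a_j+1}$, and follow the latter back to~$p$. Then $p$ defers on
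  $x_{\mathbf a,j}$. It therefore suffices to show that
  $\sum_{\mathbf a}|J(\mathbf a)|\le\delta N$.

  We claim that $\mathbf a$ is determined by the state $p_0$, the set
  $J=J(\mathbf a)$, and the components $a_j$ with $j\notin J$. We recover
  $a_j$ and $p_j$ from $p_{j-1}$, successively for $j=1,\dots,r$. If
  $j\notin J$, then $a_j$ is given. If $j\in J$, then
  $p_{j-1}\in d(e_{j,a_j})\setminus d(e_{j,a_j+1})$, so
  by~\eqref{eq:chain},
  \[
    a_j=\max\{b\mid p_{j-1}\in d(e_{j,b})\}.
  \]
  In both cases, $p_j$ is the unique preimage of $p_{j-1}$ under
  $\tau_{j,a_j}$. This proves the claim.

  Hence for each set $J$, at most $mK^{r-|J|}$ vectors $\mathbf a$ have
  $J(\mathbf a)=J$. Summing over the $2^r$ sets~$J$, we obtain
  \[
    \frac1{K^r}\sum_{\mathbf a}K^{|J(\mathbf a)|}\;\le\;2^rm
    \;=\;K^{\delta r}.
  \]
  Since $t\mapsto K^t$ is convex and strictly increasing, the average of
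  $|J(\mathbf a)|$ is at most $\delta r$. So
  $\sum_{\mathbf a}|J(\mathbf a)|\le\delta rK^r=\delta N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:owners}]
  As $x$ is faulty, $\B$ has an accepting run on $(z^mx)^\omega$ by
  Lemma~\ref{lem:lang}. For $i\ge0$, consider the $m+1$ states that the run
  visits before, between, and after the copies of $z$ in the $i$-th
  block~$z^m$. One of them, $q_i$, occurs twice. Since $z$ is idempotent,
  $q_i$ has a loop with label~$z$. This loop is not marked: $q_i$ is
  reachable, so otherwise $\B$ would accept a word $vz^\omega$, contrary to
  Lemma~\ref{lem:lang}. Thus $q_i\in d(z)$.

  Fix one of these occurrences of $q_i$ for each~$i$. The part of the run
  from $q_i$ to $q_{i+1}$ has a label $z^axz^b$ with $a,b\ge0$. This label
  is equivalent to $x$, because $x$ begins and ends with~$z$. So there is a
  path with label $x$ from $q_i$ to $q_{i+1}$, and for infinitely many $i$
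  there is a marked one. Choose $1\le i<i'$ such that $q_i=q_{i'}$ and one
  of the steps between $i$ and $i'$ is marked. Put $s(x)=q_0$, $o(x)=q_i$,
  $\alpha(x)=i$, and $\beta(x)=i'-i$. This gives the required paths with
  labels $x^{\alpha(x)}$ and $x^{\beta(x)}$.

  The run reaches $q_0$ on a word $z^a$ with $a\ge0$. Using the loop at
  $q_0$, we reach $q_0$ also on $z^{a+1}\equiv z$. Finally, if $o(x)$
  deferred on~$x$, then it would have both a quiet and a marked loop with
  label $x^{\beta(x)}$, contradicting Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:registers}]
  It suffices to consider the trim automaton~$\B$. The claimed bound on $m$
  is equivalent to $3k\delta\ge1$. Assume that $3k\delta<1$.

  We construct sets $Y_0\supseteq Y_1\supseteq\dots$ of probes and elements
  $y_i\in Y_i$, starting from the set $Y_0$ of all $N$ probes. Suppose that
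  $Y_i\neq\emptyset$. By Lemma~\ref{lem:counting}, there are at most
  $|Y_i|\cdot\delta N$ pairs $(x,y)\in Y_i\times Y_i$ with
  $o(x)\notin d(y)$. We can therefore choose $y_i\in Y_i$ such that at most
  $\delta N$ probes $x\in Y_i$ have $o(x)\notin d(y_i)$. Put
  \[
    Y_{i+1}=\{x\in Y_i\mid o(x)\in d(y_i),\ o(y_i)\in d(x),\
    s(y_i)\in d(x)\}.
  \]
  Each of the three conditions excludes at most $\delta N$ probes, the
  first by the choice of $y_i$ and the other two by
  Lemma~\ref{lem:counting}. So $|Y_i|\ge(1-3i\delta)N>0$ for $i\le k$, and
  we obtain probes $y_0,\dots,y_k$ such that
  \begin{enumerate}
  \item[(a)] $o(y_i)$ defers on $y_{i'}$ whenever $i'\ne i$;
  \item[(b)] $s(y_i)$ defers on $y_{i'}$ whenever $i'>i$.
  \end{enumerate}
  By Lemma~\ref{lem:owners}, $o(y_i)$ does not defer on $y_i$. Together
  with~(a), this shows that the owners $o(y_0),\dots,o(y_k)$ are pairwise
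  distinct. Now let
  \[
    u=z\;y_k^{\alpha(y_k)}\cdots y_1^{\alpha(y_1)}y_0^{\alpha(y_0)},
    \qquad
    v=y_k^{\beta(y_k)}\cdots y_1^{\beta(y_1)}y_0^{\beta(y_0)} .
  \]
  For each $i$, a path with label $u$ leads from an initial state to
  $o(y_i)$. It reaches $s(y_i)$ on~$z$, and loops there on the powers of
  $y_k,\dots,y_{i+1}$ by~(b). It then moves to $o(y_i)$ on
  $y_i^{\alpha(y_i)}$, and loops there on the remaining probes by~(a).
  Moreover, $o(y_i)$ has a marked loop with label~$v$, by~(a) and
  Lemma~\ref{lem:owners}. Hence $uv^\omega$ has $k+1$ accepting runs that
  are in pairwise distinct states after~$u$. This contradicts
  $k$-ambiguity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For sufficiently large $n$, put $K=\lfloor n/\log n\rfloor$ and
  $r=n-K-2$. By Lemma~\ref{lem:encoding} and Theorem~\ref{thm:registers}, a
  $k$-ambiguous automaton equivalent to $\A_n$ has at least
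  $2^{-n}K^{r/(3k)}$ states. It remains to note that
  $r\log K=n\log n-\lO(n\log\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
  Take a $k$-ambiguous parity automaton with $m$ states, where a run is
  accepting if the greatest priority that it visits infinitely often is
  even. We build a B\"uchi automaton from one non-accepting copy of it and,
  for each even priority $c$ that occurs, one copy restricted to the states
  of priority at most~$c$. In the latter copy, the states of priority $c$
  are accepting. Initial states remain initial in every copy. We add
  transitions from the first copy into the copy for $c$, one for each
  original transition from a state of priority greater than $c$ to a state
  of priority at most~$c$.

  An accepting run of the parity automaton determines both $c$ and the last
  position with a priority greater than~$c$, if any. So the accepting runs
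  of the two automata are in bijection. The B\"uchi automaton has at most
  $m(m+1)$ states, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\subsection{Proofs for Section~\ref{sec:weak}}

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
  Let $(S_i)$ be consistent, and let $C$ be a level such that $(S_i)$
  agrees with the true sequence on all lower levels. By induction over
  levels, and since $U_i^t$ decreases with~$t$, it suffices to show the
  following: $(S_i)$ agrees with the true sequence on $C$ iff
  $\bigcap_{t\ge i}U_i^t\cap C=\emptyset$ for all~$i$.

  On $C$, the true sequence is the least or greatest fixpoint of the map
  that sends a sequence $(X_i)$ of subsets of $C$ to the sequence of the
  sets
  \[
    C\cap\pre_{w_i}\bigl(X_{i+1}\cup(S_{i+1}\setminus C)\bigr).
  \]
  This map is monotone, and each component of its value depends on just one
  finite set. Its extremal fixpoints are therefore the limits of the finite
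  iterates $(X_i^\ell)_i$, $\ell\ge0$. By consistency, $(S_i\cap C)_i$ is a
  fixpoint.

  Let $C$ be a $\mu$-level. The iteration starts from $X_i^0=\emptyset$,
  and $X_i^\ell\subseteq S_i\cap C$ throughout. We show by induction on
  $\ell$ that $X_i^\ell=(S_i\cap C)\setminus U_i^{i+\ell}$. This is clear
  for $\ell=0$. By the induction hypothesis,
  \[
    X_{i+1}^\ell\cup(S_{i+1}\setminus C)
    =S_{i+1}\mathbin{\triangle}(U_{i+1}^{i+\ell+1}\cap C).
  \]
  A state $q\in S_i\cap C$ has $S_{i+1}\models\phi(q,w_i)$. So it lies in
  $X_i^{\ell+1}$ iff the displayed set gives $\phi(q,w_i)$ the same truth
  value as $S_{i+1}$, i.e.\ iff $q\notin U_i^{i+\ell+1}$.

  If $C$ is a $\nu$-level, then the iteration starts from $X_i^0=C$, and
  $X_i^\ell\supseteq S_i\cap C$ throughout. The same induction, applied to
  the states $q\in C\setminus S_i$, gives
  $X_i^\ell=(S_i\cup U_i^{i+\ell})\cap C$. In both cases, the limit at
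  position $i$ equals $S_i\cap C$ iff
  $\bigcap_{t\ge i}U_i^t\cap C=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
  The set $S$ is determined by $\dfr(S)$, and there are $4^n$ chains
  $D\subseteq E\subseteq\dfr(S)\subseteq V$. This gives the bound on the
  number of states.

  Let $(S_i,D_i,E_i,b_i)_{i\ge0}$ be an accepting run on~$w$. Then $(S_i)$
  is consistent with~$w$. Let $t_0=0$, and let $t_1<t_2<\dots$ enumerate
  the positions $i+1$ with $b_i=1$. Backward induction from position
  $t_{\ell+1}-1$ shows that
  \begin{equation}\label{eq:foci}
    D_i=U_i^{t_{\ell+1}}\quad\text{and}\quad E_i=U_i^{t_{\ell+1}-1}
    \qquad\text{for }t_\ell\le i<t_{\ell+1}.
  \end{equation}
  The state at $t_\ell$ is fresh. By~\eqref{eq:foci}, this means that
  $U_{t_\ell}^{t_{\ell+1}}=\emptyset$, and that
  $U_{t_\ell}^{t_{\ell+1}-1}\ne\emptyset$ or $t_{\ell+1}=t_\ell+1$. Since
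  $U_i^t$ decreases with~$t$, this is equivalent to
  \begin{equation}\label{eq:break}
    t_{\ell+1}=\min\{t>t_\ell\mid U_{t_\ell}^t=\emptyset\}.
  \end{equation}
  As $\tr_a(S,\emptyset)=\emptyset$, we have $U_i^{t_{\ell+1}}=\emptyset$
  for all $i\le t_\ell$. By Lemma~\ref{lem:truth}, $(S_i)$ is the true
  sequence, and since $q_0\in S_0$, the automaton $\W$ accepts~$w$.
  Moreover, the true sequence determines the entire run
  by~\eqref{eq:break} and~\eqref{eq:foci}. So $\B_\W$ is unambiguous.

  Conversely, let $\W$ accept $w$, and let $(S_i)$ be the true sequence.
  Put $t_0=0$ and define $t_1,t_2,\dots$ by~\eqref{eq:break}; the minima
  exist by Lemma~\ref{lem:truth}. Define $D_i$ and $E_i$
  by~\eqref{eq:foci}, and put $b_i=1$ iff $i+1\in\{t_1,t_2,\dots\}$. Then
  $D_i\subseteq E_i\subseteq\dfr(S_i)$, the states at the positions
  $t_\ell$ are fresh, and the conditions on transitions hold by the
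  definition of the sets~$U_i^t$. We obtain an accepting run of $\B_\W$
  on~$w$.
\end{proof}

\end{document}
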